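\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
\textbf{\Large Exact thermodynamic response functions\\ and their singularities in a cell fluid model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{center}
\small\textbf{Abstract}
\end{center}

{\small Closed expressions are obtained for the isothermal compressibility, the thermal pressure coefficient, the thermal expansion coefficient, and the heat capacities of a cell fluid model. For the Curie--Weiss interaction they are exact in every homogeneous state, and all their singularities are determined. We prove that exactly one first-order transition line and one critical point lie between any two consecutive integer densities, that there is no triple point, and that the critical temperatures increase to an explicit limit $T_\infty$. We also find the critical amplitudes and prove that negative thermal expansion occurs. Above $T_\infty$, for any translation-invariant attraction between cells, we give a sharp bound on the compressibility and estimate the error of the zero-mode approximation.\par}

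\section{Introduction}

Response functions measure how the density, pressure, and energy of a fluid react to a small change of external conditions. Being second derivatives of a thermodynamic potential, they test an equation of state more severely than the pressure does. Their divergences locate critical points, and their signs reveal anomalies such as contraction on heating~\cite{HM,SM}. It is therefore useful to have models in which they are known over the whole phase diagram.

For the cell fluid model, Dobush, Kozlovskii, Romanik, and Pylyuk~\cite{DKRP} calculated three response functions from the equation of state of~\cite{KD20}. That equation keeps only the zero Fourier mode of the interaction and truncates a cumulant expansion at fourth order. The results cover supercritical temperatures and densities below about two particles per cell. Crossover lines were later studied in the same approximation~\cite{cross}, and Gaussian corrections to the equation of state are given in~\cite{PD20}.

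For the Curie--Weiss interaction, the exact pressure and the existence of phase coexistence were established in~\cite{KKD20}. Numerical work indicates an infinite sequence of transitions with increasing critical temperatures and no triple point~\cite{KD22,DKPP}, as well as a density anomaly~\cite{R25}. Analytical results exist for limiting cases, notably strong repulsion, and for the asymptotics of the single-cell partition function~\cite{DS,D26}. To our knowledge, the numerical picture has not been proved. For interactions of long but finite range, the classical reference on the mean-field limit of the free energy is~\cite{LP}, and a first-order transition in a related model with cells is proved in~\cite{HJLP}.

Here we remove the truncation made in~\cite{DKRP}, along with the restrictions on temperature and density. Differentiating the untruncated pressure is routine. The main task is to decide which states are stable and where the derivatives diverge, and we solve it for every thermodynamically stable choice of couplings. The key step is a comparison of the variance of the cell occupancy with an elliptic function. Above the limiting critical temperature we also control the zero-mode approximation itself.

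Section~\ref{sec:pot} defines the interaction. Section~\ref{sec:eos} gives the equation of state and the phase diagram, and Section~\ref{sec:resp} treats the response functions. The longer proofs are in two appendices.

\section{\label{sec:pot}The interaction potential}

The volume $V=vN_v$ consists of $N_v$ cubic cells. Cell $i$ contains $m_i\in\{0,1,2,\dots\}$ particles, and $N=\sum_i m_i$. The energy and the grand partition function are
\begin{equation}\label{H}
H=\frac{J_2}{2}\sum_i m_i^2-\frac12\sum_{i,j}J_{ij}m_im_j,
\qquad
\Xi=\sum_{\{m_i\}}\frac{e^{hN-\beta H}}{\prod_i m_i!},
\end{equation}
where $J_{ij}=J_{ji}\ge0$ and $\sum_jJ_{ij}=J_1>0$. Here $\beta=1/k_{\rm B}T$ and $h=\beta\mu+\ln(v/\Lambda^3)$, with $\mu$ the chemical potential and $\Lambda$ the thermal wavelength. The couplings do not depend on temperature. We use the notation
\begin{gather*}
K=\beta J_1,\qquad \delta=\beta J_2,\qquad f=J_2/J_1,\\
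T^*=1/K=f/\delta,\qquad P^*=Pv/J_1,\qquad \rho^*=\langle N\rangle/N_v .
\end{gather*}
If $f<1$, the terms with all $m_i$ equal make $\Xi$ diverge. We therefore assume $f\ge1$.

A pair potential $U$ evaluated between cell centers gives $J_2=U(0)$, $J_{ii}=0$, and $J_{ij}=-U(r_{ij})$ for $i\ne j$, up to a shift of $\mu$. The modified Morse potential of~\cite{DKRP} is positive at the origin, negative beyond its minimum, and decays exponentially. It thus has the form~\eqref{H}, with $f>1$, when the cells are large enough.

The zero-mode approximation replaces every $J_{ij}$ by $J_1/N_v$, which is the Curie--Weiss interaction. We study this case first and return to general $J_{ij}$ in Section~\ref{sec:beyond}.

\section{\label{sec:eos}The equation of state}

\subsection{Pressure as a function of temperature and chemical potential}

Define
\begin{equation}\label{g}
g_0(z)=\ln\sum_{m=0}^\infty\frac{e^{zm-\delta m^2/2}}{m!},
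\qquad g_k=\frac{\partial^kg_0}{\partial z^k}.
\end{equation}
We call the normalized terms of this sum the cell law. Its mean is $g_1$ and its variance is $g_2>0$. The mean increases from $0$ to $\infty$ with $z$. A Gaussian transformation gives~\cite{KKD20,KD22}
\begin{equation}\label{E}
\Xi=\sqrt{\frac{N_v}{2\pi K}}\int e^{N_vE(z)}\,dz,
\qquad E(z)=g_0(z)-\frac{(z-h)^2}{2K}.
\end{equation}
For any real $s$ one has $g_0(z)\le e^s+(z-s)^2/2\delta$. Taking $s=h\pm1$ shows that $E(z)\le{\rm const}-|z-h|/\delta$. Laplace's method therefore applies, also in the marginal case $f=1$ considered in~\cite{D26}, and as $N_v\to\infty$
\begin{equation}\label{Pmu}
P^*=T^*\max_zE(z).
\end{equation}
Every maximizer satisfies $h=z-Kg_1(z)$, and $E''=g_2-T^*$.

The equation of state of~\cite{DKRP} results from replacing $g_0$ in $\beta Pv=\max E$ by its quartic Taylor polynomial at $z=\ln\alpha^*$. In the notation of that paper, $\delta=2p$, $K=\beta W(0)$, and $h=\ln\alpha^*+\tilde\mu\beta$. The effective couplings used for its figures satisfy $K-\delta=\beta\Phi^{(r)}(0)(B-1-A_\gamma)>0$, since $B\approx1.32$ and $A_\gamma\approx0.20$. At those values the untruncated $E$ is unbounded, so there is no exact equilibrium state with which to compare the figures.

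\subsection{The variance of the cell occupancy}

Stability is decided by comparing $g_2$ with $T^*$. To describe $g_2$, we introduce
\begin{equation}\label{S}
\phi(t)=\frac1{4\cosh^2(t/2)},\qquad S(x)=\sum_{k\in\mathbb Z}\phi(x-k\delta),
\end{equation}
and put $e_1=S(0)$ and $e_2=S(\delta/2)$. Poisson summation gives
\begin{equation}\label{Fourier}
\delta S(x)=1+2\sum_{j=1}^\infty\frac{j\omega}{\sinh j\omega}\cos\frac{2\pi jx}{\delta},
\qquad\omega=\frac{2\pi^2}{\delta}.
\end{equation}
Hence $\delta e_1$ increases from $1$ to $\infty$, with positive derivative, as $\delta$ goes from $0$ to $\infty$. The function $S$ decreases on $[0,\delta/2]$ (Appendix~\ref{app:A}), so $e_2<1/\delta<e_1$. For $n=1,2,\dots$ let
\[
Z_n=\{z:\ n-1<g_1(z)<n\},\qquad s_n(\delta)=\sup_{z\in Z_n}g_2(z).
\]
The following three lemmas are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{L1}
For every $\delta>0$:
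\begin{itemize}
\item[(a)] $g_2<e_1$, $g_2\le g_1$, $|g_3|\le g_2$, and $|g_4|\le g_2$;
\item[(b)] if $g_1(z)=n$ is an integer, then $g_2(z)<e_2$, and for all $t\neq0$
\[
g_0(z+t)<g_0(z)+nt+t^2/2\delta;
\]
\item[(c)] if $g_1(z')=g_1(z)+1$, then $g_2(z')>g_2(z)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{L2}
Suppose that $s_n>e_2$. Then $g_2=s_n$ at exactly one point of $Z_n$, called the peak, and there
\begin{equation}\label{curv}
g_3=0,\qquad -g_4>2s_n(s_n-e_2).
\end{equation}
For $e_2<c<s_n$, the function $g_2-c$ has exactly two zeros in $Z_n$. They are simple, and $g_2>c$ between them.
\end{lemma}

\begin{lemma}\label{L3}
Let $z=(n-\frac12)\delta+\ln n+x$. As $n\to\infty$, locally uniformly in $x$ and in $\delta>0$,
\begin{gather*}
g_0=\tfrac12\delta n(n-1)+n(1+x)+O(\ln n),\qquad
g_1=n-\tfrac12+\int_0^xS+O(n^{-1}),\\
g_2\to S(x),\qquad g_3\to S'(x),\qquad
s_n(\delta)=e_1(\delta+1/n)+O(n^{-2}).
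\end{gather*}
\end{lemma}

We also need derivatives with respect to $\delta$. By~\eqref{g}, at fixed $z$,
\begin{equation}\label{heat}
\begin{gathered}
\partial_\delta g_0=-\tfrac12(g_2+g_1^2),\qquad
\partial_\delta g_1=-\tfrac12g_3-g_1g_2,\\
\partial_\delta g_2=-\tfrac12g_4-g_2^2-g_1g_3.
\end{gathered}
\end{equation}

\subsection{Pressure as a function of temperature and density}

At a maximizer of $E$, Eq.~\eqref{Pmu} takes the form
\begin{equation}\label{Prho}
\rho^*=g_1(z),\qquad P^*=T^*g_0(z)-\tfrac12\rho^{*2}.
\end{equation}
We call such a state homogeneous. Our main theorem identifies these states.

\begin{theorem}\label{T1}
Let $f\ge1$. For each $n\ge1$, the equation $\delta s_n(\delta)=f$ has exactly one root $\delta_n$. Put $T_n^*=f/\delta_n$.
\begin{itemize}
\item[(a)] One has $\frac14<T_1^*<T_2^*<\cdots$. The limit $T_\infty^*$ is infinite for $f=1$. For $f>1$ it is the unique solution of
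\begin{equation}\label{Tinf}
f=1+2\sum_{j=1}^\infty\frac{j\omega}{\sinh j\omega},
\qquad\omega=\frac{2\pi^2T_\infty^*}{f},
\end{equation}
and, with primes denoting $d/d\delta$ at $\delta=f/T_\infty^*$,
\begin{equation}\label{rate}
\frac{T_n^*}{T_\infty^*}=1-\frac{|e_1'|}{(\delta e_1)'}\,\frac1n+O(n^{-2}).
\end{equation}
\item[(b)] Fix $T^*$. For each $n$ with $T^*<T_n^*$, there is exactly one value $h_n$ at which $E$ has two maximizers in $Z_n$. Their densities satisfy $n-1<\rho_n^-<\rho_n^+<n$, and there is no third maximizer. For all other $h$ the maximizer is unique.
\item[(c)] At $T^*=T_n^*$, the peak in $Z_n$ is a homogeneous state with $g_2=T^*$, $g_3=0$, and $g_4<0$. We call it the $n$th critical point and denote its density by $\rho_n$. As $T^*\uparrow T_n^*$, both $\rho_n^\pm$ tend to $\rho_n$. In every noncritical homogeneous state, $g_2<T^*$.
\end{itemize}
\end{theorem}

\begin{proof}
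(a) The function $s_n(\delta)$ is continuous, and $s_n\le n$ by Lemma~\ref{L1}(a). Also $s_n>\frac14$, because an integer variable with half-integer mean and more than two possible values has variance above $\frac14$. Thus $\delta s_n$ tends to $0$ as $\delta\to0$ and to $\infty$ as $\delta\to\infty$.

Wherever $\delta s_n\ge1$, we have $s_n>e_2$. The peak is then unique and nondegenerate, so $s_n$ is differentiable. Equations~\eqref{heat} and~\eqref{curv} give
\begin{equation}\label{mono}
(\delta s_n)'=s_n-\delta s_n^2-\tfrac12\delta g_4>s_n(1-\delta e_2)>0 .
\end{equation}
Hence $\delta s_n$ meets the level $f$ exactly once, and $s_n-T^*$ has the sign of $T_n^*-T^*$. Moreover, $T_n^*=s_n(\delta_n)>\frac14$.

Lemma~\ref{L1}(c) gives $s_{n+1}>s_n$, so $\delta_{n+1}<\delta_n$. By Lemma~\ref{L3}, $s_n\uparrow e_1$. Therefore $\delta_n$ decreases to the root of $\delta e_1=f$ if $f>1$, and to zero if $f=1$. With~\eqref{Fourier} this proves~\eqref{Tinf}. Expanding $\delta_ne_1(\delta_n+1/n)=f+O(n^{-2})$ about the root, and noting that $e_1'<0$ by~\eqref{S}, we get~\eqref{rate}.

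(b) Let $I(h)$ be the smallest closed interval containing all maximizers of $E$. A point $z$ can be a maximizer only for $h=z-Kg_1(z)$, and $\partial_h\partial_zE>0$. The maximizers thus increase strictly with $h$, and the intervals $I(h)$ are disjoint. They cover the real line: for any $z_0$, the difference $\max_{z\ge z_0}E-\max_{z\le z_0}E$ is continuous in $h$ and changes sign.

If $g_1(z)$ is an integer and $h=z-Kg_1(z)$, Lemma~\ref{L1}(b) gives
\[
E(z+t)-E(z)<\frac{t^2}{2}\Big(\frac1\delta-\frac1K\Big)\le0\qquad(t\ne0),
\]
so $I(h)=\{z\}$. Every $I(h)$ of positive length therefore lies in a single $Z_n$.

Since $T^*\ge1/\delta>e_2$, Lemma~\ref{L2} determines the sign of $E''$. If $s_n\le T^*$, then $E$ is strictly concave on $Z_n$, and $Z_n$ contains no $I(h)$ of positive length. If $s_n>T^*$, then $E''$ has the signs $-,+,-$ on $Z_n$, with simple zeros. No point of the closed middle interval is a maximizer, so this interval lies inside one $I(h_n)$. Any $I(h)\subset Z_n$ of positive length must meet the middle interval, hence $h=h_n$. Each of the two concave pieces contains exactly one maximizer for $h_n$.

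(c) At $T_n^*$, the argument in (b) shows that every point of $Z_n$, including the peak, is the unique maximizer for some $h$. The values of $g_2$, $g_3$ and the sign of $g_4$ follow from Lemma~\ref{L2}. For $T^*<T_n^*$, the two maximizers enclose the peak. As $T^*\uparrow T_n^*$, the upper one stays bounded, and so do $h_n$ and the lower one. Their limit points are maximizers for a common $h$ and enclose the critical point, so they coincide with it. Finally, $g_2\le T^*$ at any maximizer, and (b) excludes equality except at a peak with $s_n=T^*$.
\end{proof}

Equation~\eqref{Prho} thus holds at all densities outside the intervals $(\rho_n^-,\rho_n^+)$, on which the isotherm is flat. There is no transition for $T^*\ge T_\infty^*$, and there are infinitely many at every $T^*<T_\infty^*$. For $f=1.5$, Eq.~\eqref{Tinf} gives $T_\infty^*\approx0.2556$. This is consistent with the first three critical temperatures reported in~\cite{triple}, namely $0.251285$, $0.253109$, and $0.253838$.

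The proof of (b) is carried out at fixed $K\le\delta$, so it also excludes triple points for temperature-dependent couplings in this range. The triple point in~\cite{triple} is obtained by assigning different couplings to different phases.

\section{\label{sec:resp}Thermodynamic response functions}

Below, the $g_k$ are evaluated at the solution $z$ of $g_1(z)=\rho^*$. By Theorem~\ref{T1} and the implicit function theorem, the pressure~\eqref{Pmu} is analytic away from the transition lines and their endpoints. Values on a transition line are one-sided limits.

\subsection{Isothermal compressibility}

For $\kappa_T=-V^{-1}(\partial V/\partial P)_{T,N}$ we use the reduced form $\kappa_T^*=J_1\kappa_T/v$. Equation~\eqref{Prho} gives $(\partial P^*/\partial\rho^*)_T=\rho^*(T^*/g_2-1)$, and so
\begin{equation}\label{kappa}
\kappa_T^*=\frac{g_2}{\rho^{*2}\,(T^*-g_2)} .
\end{equation}

\begin{theorem}\label{T2}
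Among homogeneous states, $\kappa_T^*$ is infinite exactly at the critical points. For $T^*>T_\infty^*$,
\begin{equation}\label{sup}
\sup_{\rho^*>0}\rho^{*2}\kappa_T^*=\frac{e_1}{T^*-e_1}.
\end{equation}
With $g_4$ taken at the $n$th critical point, the constants
\[
b_n=\frac{|g_4|}{2T_n^{*3}},\qquad\lambda_n=1-f+fT_n^*b_n
\]
are positive. As $\tau=T^*/T_n^*-1$ and $\eta=\rho^*-\rho_n$ tend to zero,
\begin{equation}\label{ampl}
\rho_n^2\kappa_T^*\sim
\begin{cases}
(\lambda_n\tau)^{-1}, & \eta=0,\ \tau>0,\\
(b_n\eta^2)^{-1}, & \tau=0,\\
(2\lambda_n|\tau|)^{-1}, & \rho^*=\rho_n^\pm,\ \tau<0,
\end{cases}
\end{equation}
and $\rho_n^\pm-\rho_n\sim\pm(3\lambda_n|\tau|/b_n)^{1/2}$.
\end{theorem}

\begin{proof}
The first claim is Theorem~\ref{T1}(c), and~\eqref{sup} follows from $g_2<e_1$ and $s_n\to e_1$. By~\eqref{curv} and~\eqref{mono}, $b_n>0$ and $\lambda_n=(\delta s_n)'/s_n>0$. The function $Y=f/(\delta g_2)-1$ equals $1/(\rho^{*2}\kappa_T^*)$ in homogeneous states. It is analytic in $\tau$ and $\eta$, with
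\[
Y=\lambda_n\tau+b_n\eta^2+O(\tau^2+|\tau\eta|+|\eta|^3).
\]
This gives the first two cases of~\eqref{ampl}.

Write $\rho_n^\pm-\rho_n=\eta_0\pm w$. Both $\eta_0$ and $w$ tend to zero by Theorem~\ref{T1}(c). Along the curve~\eqref{Prho}, $T^*dh=Yd\eta$ and $dP^*=\rho^*Yd\eta$. Coexistence therefore requires $\int Yd\eta=\int(\eta-\eta_0)Yd\eta=0$, with integrals over $|\eta-\eta_0|\le w$. The first condition reads
\[
\lambda_n\tau+b_n(\eta_0^2+w^2/3)=o(|\tau|+\eta_0^2+w^2),
\]
so $\eta_0^2+w^2=O(|\tau|)$. Integration by parts turns the second condition into $\int[w^2-(\eta-\eta_0)^2]\,\partial_\eta Y\,d\eta=0$. Here $\partial_\eta Y=2b_n\eta+O(|\tau|)$, so $\eta_0=O(|\tau|)$. Thus $b_nw^2\sim3\lambda_n|\tau|$, and $Y\sim2\lambda_n|\tau|$ at both ends.
\end{proof}

\subsection{Thermal pressure coefficient}

The coefficient $\beta_V=(\partial P/\partial T)_{V,N}$ has the reduced form $\beta_V^*=v\beta_V/k_{\rm B}$. From~\eqref{heat},
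\begin{equation}\label{dz}
\Big(\frac{\partial z}{\partial\delta}\Big)_{\rho^*}=\rho^*+\frac{g_3}{2g_2}.
\end{equation}
Differentiating~\eqref{Prho} with $T^*\partial/\partial T^*=-\delta\,\partial/\partial\delta$, we find
\begin{equation}\label{betaV}
\beta_V^*=g_0-\frac\delta2\Big(\rho^{*2}-g_2+\frac{\rho^*g_3}{g_2}\Big).
\end{equation}
This expression is analytic also at the critical points. At high density, Lemma~\ref{L3} gives the periodic limit
\begin{equation}\label{betalim}
\frac{\beta_V^*}{\rho^*}\to1+x-\delta\int_0^xS-\frac{\delta S'(x)}{2S(x)} .
\end{equation}
For $f>1$, the critical points have $x\to0$ as $n\to\infty$, while $\delta_n$ tends to a positive limit. Hence $\beta_V^*/\rho^*\to1$ along the sequence of critical points.

\subsection{Thermal expansion coefficient}

For $\alpha_P=V^{-1}(\partial V/\partial T)_{P,N}$ put $\alpha_P^*=J_1\alpha_P/k_{\rm B}$. The identity $\alpha_P=\kappa_T\beta_V$ yields
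\begin{equation}\label{alpha}
\alpha_P^*=\frac{2g_0g_2-\delta\,(\rho^{*2}g_2-g_2^2+\rho^*g_3)}{2\rho^{*2}\,(T^*-g_2)} .
\end{equation}
Its sign is that of $\beta_V^*$. The next theorem shows that the density anomaly seen numerically in~\cite{R25} occurs in stable states of each dense phase.

\begin{theorem}\label{T3}
Let $f>1$, $n\ge1$, and $0<|t|<\frac12(1-1/f)$. Put $h=(\delta-K)n+t\delta$. As $T^*\to0$,
\begin{equation}\label{anom}
\rho^*\to n,\qquad T^*\beta_V^*\to-fn\big(\tfrac12-|t|\big)\sgn t .
\end{equation}
Consequently, at all sufficiently low temperatures, $\alpha_P$ takes both signs in the phase between the $n$th and $(n+1)$th transitions.
\end{theorem}

\begin{proof}
With $z=h+Ky$,
\[
e^{E}=\sum_mw_me^{-K(y-m)^2/2},\qquad w_m=\frac{e^{hm-(\delta-K)m^2/2}}{m!}.
\]
The ratios $w_{n+j}/w_n=\frac{n!}{(n+j)!}\exp\{\delta[tj-(1-1/f)j^2/2]\}$ with $j\ne0$ have a sum $\sigma$ that is exponentially small in $\delta$. Comparison with $y=n$ shows that any maximizer obeys $e^{-K(y-n)^2/2}\ge1-\sigma$. Hence $z=\delta(n+t)+o(1)$.

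At this $z$, the cell law gives $n+j$ a weight of order $e^{\delta(tj-j^2/2)}$ relative to $n$. The leading correction comes from $j=\sgn t$. It follows that $\rho^*-n$ and $g_2$ are exponentially small, that $g_3/g_2\to\sgn t$, and that $g_0=\delta(n^2/2+nt)+O(1)$. Substitution in~\eqref{betaV} proves~\eqref{anom}. For $T^*\le\frac14$, the densities $n\mp\frac12$ have $g_2>T^*$ and so lie in the $n$th and $(n+1)$th coexistence intervals. This identifies the phase.
\end{proof}

\subsection{Relation between response functions}

By~\eqref{Pmu} and~\eqref{heat}, the interaction energy per cell is $\frac12J_2(g_2+\rho^{*2})-\frac12J_1\rho^{*2}$. Add the kinetic energy and differentiate using~\eqref{dz}. Together with the relation $C_P-C_V=TV\kappa_T\beta_V^2$, this gives the heat capacities per particle in units of $k_{\rm B}$:
\begin{equation}\label{cv}
c_V=\frac32+\frac{\delta^2}{4\rho^*}\Big(g_4+2g_2^2-\frac{g_3^2}{g_2}\Big),
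\qquad
c_P=c_V+\frac{T^*\beta_V^{*2}\kappa_T^*}{\rho^*}.
\end{equation}
Thus $c_V$ is finite in all homogeneous states. The functions $\alpha_P^*$ and $c_P$ diverge with the exponents in~\eqref{ampl} at every critical point where $\beta_V^*\ne0$. For $f>1$, Eq.~\eqref{betalim} shows that this includes all sufficiently large $n$.

\subsection{\label{sec:beyond}Beyond the zero-mode approximation}

Let the cells now form a finite periodic lattice, with any translation-invariant $J_{ij}\ge0$ such that $J_{ii}=0$. Define the pressure by $\beta PV=\ln\Xi$, and the response functions by its derivatives. Put
\[
\epsilon=\beta\Big(\sum_jJ_{ij}^2\Big)^{1/2}.
\]
If the attraction is spread evenly over $\mathcal N$ cells, then $\epsilon=K/\sqrt{\mathcal N}$.

\begin{theorem}\label{T4}
Fix $f>1$ and $T^*>T_\infty^*$.
\begin{itemize}
\item[(a)] For all $h$, $N_v$, and $J_{ij}$, one has $\rho^{*2}\kappa_T^*\le e_1/(T^*-e_1)$.
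\item[(b)] As $\epsilon\to0$, the quantities $\rho^*$ and $\rho^{*2}\kappa_T^*$ differ from their Curie--Weiss values at the same $h$ by $O(\epsilon^2)$ and $O(\epsilon)$, respectively, uniformly in $h$. The functions $\kappa_T^*$, $\beta_V^*$, and $\alpha_P^*$ differ from~\eqref{kappa}, \eqref{betaV}, and~\eqref{alpha} by $O(\epsilon)$, uniformly for bounded $h$. The constants do not depend on $N_v$ or on the shape of $J_{ij}$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:B}. Part~(a) applies, with no approximation, to the modified Morse potential on the cell lattices of Section~\ref{sec:pot}. Since it is uniform in the volume, it excludes density jumps above $T_\infty^*$. By~\eqref{sup} and Theorem~\ref{T1}, the choice $J_{ij}=J_1/(N_v-1)$ shows that neither the bound nor the threshold $T_\infty^*$ can be lowered in this class of interactions.

\section{Conclusions}

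Equations~\eqref{kappa}, \eqref{betaV}, \eqref{alpha}, and~\eqref{cv} give the response functions of the cell fluid model without the quartic truncation, both above and below the critical temperatures. For the Curie--Weiss interaction with any $f\ge1$, their domain of validity and all their singularities have been determined. This proves the previously observed sequence of transitions, its ordering, and the absence of triple points. It also gives the limit of the critical temperatures and, for $f>1$, the rate of approach to it. Above that limit, the zero-mode approximation has a controlled error. Finite-range interactions below $T_\infty^*$ have not been treated, and the exponents in~\eqref{ampl} are specific to the Curie--Weiss case.

\appendix
\numberwithin{equation}{section}

\section{\label{app:A}Estimates for a single cell}

\subsection*{Product formula}

We have $e^{g_0}=\mathcal F(e^{z-\delta/2})$, where $\mathcal F(w)=\sum_mq^{m(m-1)/2}w^m/m!$ and $q=e^{-\delta}$. This is the deformed exponential function, as noted in~\cite{D26}. For $0<q<1$ it is entire of order zero and has infinitely many zeros $-w_1>-w_2>\cdots$, all simple and negative~\cite{MFB}. Thus $\mathcal F(w)=\prod_k(1+w/w_k)$.

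The function $\mathcal F'/\mathcal F=\sum_k(w+w_k)^{-1}$ has one zero between consecutive poles and none to the right of $-w_1$. Since $\mathcal F'(w)=\mathcal F(qw)$, this gives the known inequality $w_k/q<w_{k+1}$, see~\cite{Zhang}. With $z_k=\ln w_k+\delta/2$,
\begin{equation}\label{prod}
g_1=\sum_{k\ge1}\frac1{1+e^{z_k-z}},\qquad
g_2=\sum_{k\ge1}\phi(z-z_k),\qquad z_{k+1}-z_k>\delta .
\end{equation}

\subsection*{Comparison with an elliptic function}

The function $S$ has periods $\delta$ and $2\pi i$. Modulo periods, its only pole is $i\pi$, with principal part $-(x-i\pi)^{-2}$. Hence $S={\rm const}-\wp(x-i\pi)$, and the Weierstrass equation~\cite[Ch.~XX]{WW} becomes
\begin{equation}\label{ode}
S'^2=4(e_1-S)(S-e_2)(S-e_3),
\end{equation}
where
\begin{equation}\label{e3}
e_3=S(\delta/2+i\pi)=-\sum_{k\in\mathbb Z}\frac1{4\sinh^2[(2k+1)\delta/4]}
<-\frac1{2\sinh^2(\delta/4)}.
\end{equation}
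The real zeros of $S'$ are the multiples of $\delta/2$, and by~\eqref{Fourier} the maximum is at $0$. So $S$ decreases strictly on $[0,\delta/2]$, and $\int_0^{\delta/2}S=\frac12$.

If $|z-z_k|\ge\delta/2$ for all $k$, termwise comparison in~\eqref{prod} gives $g_2\le e_2$. Otherwise $z=z_n+x$ for a unique $n$, with $|x|<\delta/2$. Put $z_k=-\infty$ for $k\le0$. Let $\nu$ be the sum, over $j\ge1$, of the indicators of the intervals $(j\delta,\,z_{n+j}-z_n)$ and $(z_{n-j}-z_n,\,-j\delta)$. Then $0\le\nu(t)\le|t|/\delta$, $\nu=0$ on $(-\delta,\delta)$, and $\nu\not\equiv0$. Moving each point $z_n\pm j\delta$ outward to $z_{n\pm j}$, we obtain from~\eqref{prod}
\begin{align}
g_1&=n-\frac12+\int_0^xS-\int\sgn(t)\,\phi(t-x)\,\nu(t)\,dt,\label{g1D}\\
g_2&=S(x)-D(x),\qquad D(x)=\int|\phi'(t-x)|\,\nu(t)\,dt>0.\label{g2D}
\end{align}
These formulas remain valid for $|x|=\delta/2$.

\subsection*{Proof of Lemma~\ref{L1}}

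The comparison just made gives $g_2<e_1$. The rest of (a) follows from~\eqref{prod}, since $\phi(t)\le(1+e^{-t})^{-1}$, $\phi'=-\phi\tanh(t/2)$, and $\phi''=\phi(1-6\phi)$.

For (b) and (c) we use the cut criterion of Karlin and Novikoff~\cite{KN}. Let $a\ne b$ be probability laws on $\mathbb Z$ with Gaussian tails and equal means. Suppose that $\{m:a_m>b_m\}$ consists of consecutive integers. Equality of the means forces this set to be finite, say $\{m_1,\dots,m_2\}$. For a strictly convex $\psi$ of at most exponential growth, let $\ell$ be the affine function equal to $\psi$ at $m_1-\frac12$ and $m_2+\frac12$. Then
\begin{equation}\label{cut}
\sum_m\psi(m)(a_m-b_m)=\sum_m[\psi(m)-\ell(m)](a_m-b_m)<0 .
\end{equation}
Take $a$ to be the cell law at $z$. The assumption on $\{a_m>b_m\}$ holds if $a_m/b_m$ is log-concave for $m\ge0$.

For (b), take $b_m\propto e^{-\delta(m-n)^2/2}$ on $\mathbb Z$, so that $a_m/b_m\propto e^{(z-\delta n)m}/m!$. Jacobi's triple product reads
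\begin{equation}\label{Theta}
\Theta_\delta(x)\equiv\sum_{j\in\mathbb Z}e^{xj-\delta j(j+1)/2}
={\rm const}\prod_{k\ge1}(1+e^{x-k\delta})\prod_{k\ge0}(1+e^{-x-k\delta}).
\end{equation}
It gives $(\ln\Theta_\delta)'=-\frac12+\int_0^xS$. Setting $x=\delta/2$ in the second derivative shows that $b$ has variance $e_2$. Next,
\[
\sum_mb_me^{t(m-n)}=e^{t^2/2\delta}\,
\frac{\sum_je^{-\delta(j-t/\delta)^2/2}}{\sum_je^{-\delta j^2/2}}\le e^{t^2/2\delta}.
\]
This standard bound~\cite{Ban} holds because the numerator has positive Fourier coefficients as a function of $t$. Now apply~\eqref{cut} to $\psi=m^2$ and $\psi=e^{tm}$.

For (c), let $b$ be the cell law at $z'$ shifted down by one. Then $a_m/b_m\propto(m+1)e^{(z-z'+\delta)m}$ is log-concave, and~\eqref{cut} with $\psi=m^2$ applies. \qed

\subsection*{Proof of Lemma~\ref{L2}}

\emph{Step 1.} We show that $|S'|\le\theta S$, where $\theta=\tanh(\delta/4)$. The translates by $\delta\mathbb Z$ of the function
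\[
\int_{t-\delta/2}^{t+\delta/2}\phi=\frac{\sinh(\delta/2)}{2[\cosh^2(t/2)+\sinh^2(\delta/4)]}
\]
sum to one. Differentiation gives $\sum_k(\phi'r^2)(x-k\delta)=0$, where
\[
r(t)=\frac{\cosh^2(t/2)}{\cosh^2(t/2)+\sinh^2(\delta/4)}.
\]
Hence $S'(x)=\sum_k[\phi'(1-r^2)](x-k\delta)$. For $|t|\le\delta/2$ we have $|\phi'|\le\theta\phi$. For $|t|>\delta/2$ we have $|\phi'|\le\phi$ and $1-r^2\le2(1-r)\le2\theta^2/(1+\theta^2)\le\theta$. The claim follows.

\emph{Step 2.} Suppose that $g_2(z)>e_2$, so that $z=z_k+x$ for some $k$, with $|x|<\delta/2$. We show that $z\in Z_k$. On the support of $\nu$ we have $|t-x|\ge\delta/2$. By~\eqref{g2D} and Step~1,
\[
\theta\int\phi(t-x)\nu(t)\,dt\le D(x)<S(x)-e_2\le\theta\int_{|x|}^{\delta/2}S .
\]
Equation~\eqref{g1D} now gives $|g_1-k+\frac12|<\int_0^{\delta/2}S=\frac12$, as required.

\emph{Step 3.} Fix $e_2<c\le s_n$. By Step~2, the part of $Z_n$ where $g_2>e_2$ coincides with the part of $|z-z_n|\le\delta/2$ where $g_2>e_2$. In particular, $s_n$ is attained and $c<e_1$. Define $x_c\in(0,\delta/2)$ by $S(x_c)=c$. On $(-x_c,x_c)$ put $u=S-c>0$ and $Q=\ln(D/u)$, so that
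\begin{equation}\label{Q}
g_2-c=u\,(1-e^Q).
\end{equation}
The points of $Z_n$ with $g_2\ge c$ are exactly the points $z_n+x$ with $|x|<x_c$ and $Q(x)\le0$. Also $Q\to+\infty$ at $\pm x_c$.

We claim that $Q$ is strictly convex. For $|t|\ge\delta/2$, Eq.~\eqref{e3} gives
\[
(\ln|\phi'|)''=-\frac1{4\sinh^2(t/2)}-\frac3{4\cosh^2(t/2)}
\ge-\frac1{\sinh^2(\delta/4)}>2e_3 .
\]
Thus $D(x)e^{-e_3x^2}$ is a positive mixture of log-convex functions. It is log-convex by H\"older's inequality, that is, $(\ln D)''\ge2e_3$.

Put $a_1=e_1-c\ge u$, $a_2=c-e_2>0$, and $a_3=c-e_3>c$. By~\eqref{ode}, $u'^2=4(a_1-u)(a_2+u)(a_3+u)$, and $u''$ is half the derivative of this polynomial in $u$. Therefore
\begin{align*}
-(\ln u)''&=\frac{4a_1a_2a_3}{u^2}+\frac{2(a_1a_2+a_1a_3-a_2a_3)}{u}+2u\\
&\ge\frac{2a_2a_3}{u}+2(a_2+a_3)+2u,
\end{align*}
where the last step uses $a_1\ge u$. Since $a_3+e_3=c>0$, adding the two estimates gives
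\begin{equation}\label{Qconv}
Q''>2a_2a_3/u>0 .
\end{equation}

If $c<s_n$, then $\min Q<0$, and $Q$ has exactly two zeros, both simple. If $c=s_n$, then $\min Q=0$ is attained at one point. At that point, \eqref{Q} and~\eqref{Qconv} give $g_3=0$ and $-g_4=uQ''>2a_2a_3>2c(c-e_2)$. \qed

\subsection*{Proof of Lemma~\ref{L3}}

Theta-function asymptotics of $g_0$ are known; see the discussion and references in~\cite{D26}. We derive the form needed here. Setting $m=n+j$ in~\eqref{g},
\[
e^{g_0}=\frac{e^{zn-\delta n^2/2}}{n!}\sum_{j\in\mathbb Z}d_j\,e^{xj-\delta j(j+1)/2},
\qquad d_j=\frac{n!\,n^j}{(n+j)!}\in[0,1],
\]
with $d_j=0$ for $j<-n$. We have $|d_j-e^{-j(j+1)/2n}|\le C|j|^3/n^2$ with an absolute constant $C$. For $|j|\le n/2$ this follows by expanding $\ln d_j$, and for other $j$ it is trivial. The sum therefore equals $\Theta_{\delta+1/n}(x)+O(n^{-2})$, and the same holds for its $x$-derivatives. Equation~\eqref{Theta} and Stirling's formula give the statements on $g_0,\dots,g_3$. The ends of $Z_n$ correspond to $x=\pm\delta/2+o(1)$. The maximum of $(\ln\Theta_{\delta+1/n})''$ on this range is $e_1(\delta+1/n)$, which gives the statement on $s_n$. \qed

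\section{\label{app:B}Estimates for a general attraction}

Here we prove Theorem~\ref{T4}. The condition $T^*>T_\infty^*$ means that $Ke_1<1$. We use Dobrushin's contraction method~\cite{Dob}. Covariance estimates of the type~\eqref{cov} go back to~\cite{Fol}; see~\cite{Wu} for the approach through single-site dynamics. The input specific to the model is Lemma~\ref{L1}(a).

\emph{A covariance estimate.} Given the other occupancies, $m_j$ has the cell law at $\varphi_j=h+\beta\sum_iJ_{ij}m_i$. Let $\mathsf E_j$ be the corresponding conditional expectation. Let $\|G\|$ be the supremum of the absolute change of $G$ when one occupancy is raised by one.

The function $\mathsf E_jG$ does not depend on $m_j$. Its derivative with respect to $\varphi_j$ is the conditional covariance of $G$ and $m_j$, which is at most $e_1\|G\|$ in absolute value. Raising $m_i$, $i\neq j$, thus changes $\mathsf E_jG$ by at most $(1+\beta J_{ij}e_1)\|G\|$. For $\mathsf P=N_v^{-1}\sum_j\mathsf E_j$ it follows that
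\[
\|\mathsf PG\|\le\Big(1-\frac{1-Ke_1}{N_v}\Big)\|G\| .
\]
Let $\|G\|\le1$ and $\Psi=N_v^{-1}\sum_{k\ge0}\mathsf P^k(G-\langle G\rangle)$. The terms have zero mean and geometrically decreasing seminorms, so the series converges in mean square and pointwise. Moreover, $\|\Psi\|\le(1-Ke_1)^{-1}$ and $\sum_j(\Psi-\mathsf E_j\Psi)=G-\langle G\rangle$.

Let $m^j$ be the configuration $m$ with $m_j$ replaced by a conditionally independent copy $m_j'$. For square-integrable $F$,
\begin{align}
|\Cov(F,G)|&=\frac12\Big|\sum_j\big\langle[F(m)-F(m^j)][\Psi(m)-\Psi(m^j)]\big\rangle\Big|\nonumber\\
&\le\frac1{2(1-Ke_1)}\sum_j\big\langle|F(m)-F(m^j)|\,|m_j-m_j'|\big\rangle .\label{cov}
\end{align}
Taking $F=m_i$ and $G=\sum_j\pm m_j$ gives
\begin{equation}\label{row}
\sum_j|\Cov(m_i,m_j)|\le\frac{e_1}{1-Ke_1}.
\end{equation}
Since $\rho^{*2}\kappa_T^*=K\chi$ with $\chi=\partial_h\rho^*=\Cov(m_i,N)$, part~(a) follows.

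\emph{The density.} The right side of~\eqref{row} bounds the operator norm of the covariance matrix, so $\Var\varphi_i=O(\epsilon^2)$. Put $\bar\varphi=\langle\varphi_i\rangle=h+K\rho^*$. Since $|g_3|\le e_1$,
\[
\rho^*=\langle g_1(\varphi_i)\rangle=g_1(\bar\varphi)+O(\epsilon^2).
\]
The map $y\mapsto h+Kg_1(y)$ is a contraction, and its fixed point $z$ is the maximizer of $E$. Hence, uniformly in $h$,
\begin{equation}\label{conc}
\bar\varphi-z=O(\epsilon^2),\qquad
\rho^*-g_1(z)=O(\epsilon^2),\qquad
\langle(\varphi_i-z)^2\rangle=O(\epsilon^2).
\end{equation}

\emph{Derivatives.} Suppose that $|F'(y)|+|F''(y)|\le C(1+|y-z|)$. We claim that
\begin{equation}\label{der}
\langle F(\varphi_i)\rangle=F(z)+O(\epsilon),\qquad
\partial_h\langle F(\varphi_i)\rangle=(1+K\chi)F'(z)+O(\epsilon).
\end{equation}
The first relation follows from~\eqref{conc}, as does $\langle F'(\varphi_i)\rangle=F'(z)+O(\epsilon)$. With $\tilde F(y)=F(y)-F'(z)y$,
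\[
\partial_h\langle F(\varphi_i)\rangle=\langle F'(\varphi_i)\rangle+K\chi F'(z)+\Cov(\tilde F(\varphi_i),N).
\]
Now $|\tilde F'(y)|\le C(|y-z|+|y-z|^2)$, and the pair $(m,m^j)$ is exchangeable. By~\eqref{cov}, the last covariance is bounded by a constant times
\begin{equation}\label{rem}
\sum_j\beta J_{ij}\big\langle(m_j-m_j')^2\,(|\varphi_i-z|+|\varphi_i-z|^2)\big\rangle .
\end{equation}
Write $\varphi_i-z=\mathsf E_j(\varphi_i-z)+\beta J_{ij}(m_j-\mathsf E_jm_j)$. The first term does not depend on $m_j$ and has mean square $O(\epsilon^2)$. In the second term, $\beta J_{ij}\le\epsilon$. The conditional central moments of $m_j$ up to fourth order are bounded by Lemma~\ref{L1}(a). Therefore $\langle(m_j-m_j')^2(\varphi_i-z)^2\rangle=O(\epsilon^2)$. By the Cauchy--Schwarz inequality, \eqref{rem} is $O(\epsilon)$, which proves~\eqref{der}.

For $F=g_1$, the constant $C$ does not depend on $h$, and~\eqref{der} becomes $\chi=(1+K\chi)g_2(z)+O(\epsilon)$. Thus $K\chi=g_2/(T^*-g_2)+O(\epsilon)$, uniformly in $h$.

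\emph{The remaining functions.} Let $h$ be bounded, and put $\mathcal U=\beta\langle H\rangle/N_v$. Both for the finite system and for the Curie--Weiss limit, the chain rule gives
\begin{equation}\label{bgen}
\beta_V^*=\beta Pv+\mathcal U-\rho^*\,\partial_h\mathcal U/\chi .
\end{equation}
Conditioning on the other cells shows that $\mathcal U=\langle F_h(\varphi_i)\rangle$, where
\[
F_h(y)=\tfrac12\delta\,[g_2(y)+g_1(y)^2]-\tfrac12(y-h)g_1(y).
\]
The Curie--Weiss value of $\mathcal U$ is $F_h(z)$, and $dz/dh=1+K\chi+O(\epsilon)$. By Lemma~\ref{L1}(a), Eq.~\eqref{der} applies to $F_h$ and to $\partial_hF_h=g_1/2$. Hence $\mathcal U$ and $\partial_h\mathcal U$ are within $O(\epsilon)$ of their Curie--Weiss values.

The two Gibbs--Bogoliubov inequalities, with independent cells at $\bar\varphi$ as the reference system, give
\[
0\le\beta Pv-g_0(\bar\varphi)+\tfrac12K\rho^{*2}\le\tfrac12\Cov(m_i,\varphi_i)=O(\epsilon).
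\]
By~\eqref{conc}, the pressure is then within $O(\epsilon)$ of its value in~\eqref{Prho}. For bounded $h$ and small $\epsilon$, both $\rho^*$ and $\chi$ stay away from zero. The estimates for $\kappa_T^*$, for $\beta_V^*$ in~\eqref{bgen}, and for $\alpha_P^*=\kappa_T^*\beta_V^*$ follow. \qed

\end{document}
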